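# The Spin Gap in Bilayers with Interacting Planes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin gap of the interlayer theory was calculated for planes of free electrons, in which different momenta never couple. We show that it survives weak short-range interactions of either sign, and weak disorder, at any doping, up to corrections smaller than every power of the perturbation. For a perturbation of strength $U$, the magnetization obeys the Strong–Anderson formula with each level moved by at most $\eta$, with an error of order $\exp[-c(\eta/U)^{1/5}]$. The bound is uniform in size and temperature. A similar bound holds for the electron and spin-flip spectral weight inside the gap. The main theorem also covers models of Hatsugai–Kohmoto type.

---

The difficulty with the interlayer explanation of the spin gap [1,2] is that it relies on the exact independence of different momenta, which scattering within a plane destroys. Three things make it hard to tell whether the gap survives.

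(1) The spectrum as a whole has no gap. Spinless pairs remain gapless [3] and may condense, so stability theorems for gapped ground states do not apply.

(2) The two interactions are local in different bases. With $N$ sites per plane, a Hubbard term couples each momentum to the rest through about $N^2$ matrix elements of size $U/N$. Their absolute sum diverges with $N$.

(3) The perturbation creates virtual spins already in second order. A gap requires their moments to cancel, and a bound on their number cannot show this.

Strong and Anderson [2] and Anderson [1] solved the model with free planes. Sarker and Anderson [3] added a reduced BCS interaction, which still separates by momentum in mean field. The same question arises for the Hatsugai–Kohmoto model [4], where local interactions have been treated by a one-loop renormalization group [5] and on a chain [6]. A related model has been treated in second order [7].

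The closest rigorous result we know is Grover's proof of exact charge and spin gaps in the strongly coupled Hubbard model [8]. It requires the matrix of *absolute* hopping amplitudes to have small norm. The theory of prethermalization [9] also uses absolute sums. By (2), neither applies here.

Let us first give the general argument. Switch the perturbation on slowly. The resulting unitary transformation dresses each momentum with its virtual excitations but leaves the total spin unchanged, so the total spin is exactly the sum of the dressed spins. A dressed transition has an almost sharp frequency, and detailed balance then fixes the populations of the dressed levels. No assumption about the phase of the pairs is needed. The main work is to control the switching uniformly in $N$, and here anticommutation will take the place of locality.

Now we set up the calculation. Each $k$ labels a block of four modes, $k{\uparrow}$ and $-k{\downarrow}$ in layers 1 and 2. With pair tunneling, superexchange and a field $h$,

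$$
\begin{aligned}
H_k={}&\epsilon_k(n_k-2)-h\sigma_k-\lambda_J(k)\big(c^\dagger_{k\uparrow1}c^\dagger_{-k\downarrow1}c_{-k\downarrow2}c_{k\uparrow2}+\text{h.c.}\big)\\
&-\lambda_S(k)\big(c^\dagger_{k\uparrow1}c^\dagger_{-k\downarrow2}c_{-k\downarrow1}c_{k\uparrow2}+\text{h.c.}\big).
\end{aligned}\tag{1}
$$

Here $\epsilon_k$ is measured from the chemical potential, $n_k$ counts the electrons in the block, and $\sigma_k$ is the number of up spins minus the number of down spins. At $h=0$ the sixteen levels are:

- for $\sigma=0$: $\pm2\epsilon_k$, $\pm\lambda_J$, $\pm\lambda_S$;
- for each of $\sigma=\pm1$: $\pm\epsilon_k$, each twice;
- for each of $\sigma=\pm2$: $0$.

Write $S=\sum_k\sigma_k$ and $m=\langle S\rangle/N$. For free planes,

$$
m=\frac1N\sum_k\frac{4\cosh\beta\epsilon_k\sinh\beta h+2\sinh2\beta h}{\cosh2\beta\epsilon_k+4\cosh\beta\epsilon_k\cosh\beta h+\cosh2\beta h+\cosh\beta\lambda_J+\cosh\beta\lambda_S}.\tag{2}
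$$

The term linear in $h$ is the susceptibility of [1]. Define

$$
\Delta_k=\max\big(|\lambda_J(k)|/2,\ |\lambda_S(k)|/2,\ |\epsilon_k|\big),\qquad \Delta=\min_k\Delta_k .
$$

At $h=0$ the lowest spinless level is $-2\Delta_k$, and a level of spin $\sigma$ lies at least $|\sigma|\Delta_k$ above it.

We shall treat $H=H_0+V$ exactly, under two assumptions.

(1) The fermion modes are divided into blocks of $M$ modes, and $H_0=\sum_bH_b$. Each $H_b$ is an arbitrary even Hermitian operator on block $b$. For the bilayer, $M=4$.

(2) The perturbation has *strength at most $U$*, in the following sense. A *field* is a family $\psi_x=\sum_iW_{xi}c_i$, or the family of its adjoints, where the matrix $W$ has operator norm at most 1. An *elementary interaction* is

$$
\sum_xv_x\,\psi^1_x\psi^2_x\qquad\text{or}\qquad\sum_xv_x\,\psi^1_x\psi^2_x\psi^3_x\psi^4_x,\qquad |v_x|\le1 .
$$

We require $V$ to be Hermitian and of the form $\sum_ju_jV_j$, with $V_j$ elementary and $\sum_j|u_j|\le U$.

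When $x$ is a lattice site, $W$ is a Fourier matrix. This covers the Hubbard term, all two-body interactions with summable range, bounded random potentials and single-particle interlayer hopping. When $x$ is a momentum, it covers reduced BCS interactions. It also covers the terms with pair momentum $q\ne0$ that the Schrieffer condition of [1] discards; couplings $\lambda(k,q)$ contribute at most a constant times $\sum_q\max_k|\lambda(k,q)|$ to $U$.

Throughout, $\eta>0$ is a freely chosen energy and

$$
\delta=\exp\!\big[-c\,(\eta/U)^{1/5}\big].\tag{3}
$$

The constants $c,C,C_1$ depend only on $M$, and $C$ may change from line to line. They do not depend on size, temperature, doping, bandwidth or dimension.

**Theorem 1.** *Let $Q=\sum_bq_b$ commute with $V$, where $q_b$ is an even Hermitian operator on block $b$ commuting with $H_b$. Let $E_{b\alpha},q_{b\alpha}$ be the joint eigenvalues of $H_b,q_b$. For every $\beta$ there are shifts $\theta_{b\alpha}\in[-\eta,\eta]$ such that, in the Gibbs state of $H$,*

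$$
\left|\langle Q\rangle-\sum_b\frac{\sum_\alpha q_{b\alpha}\,e^{-\beta(E_{b\alpha}+\theta_{b\alpha})}}{\sum_\alpha e^{-\beta(E_{b\alpha}+\theta_{b\alpha})}}\right|\le C\delta\sum_b\|q_b\| .\tag{4}
$$

For the bilayer, suppose from now on that $V$ conserves $S$. Then (2) holds with shifted levels, up to $C\delta$. Bounding the weights of the levels with spin gives, at all temperatures,

$$
|m|\le\frac{12}{N}\sum_ke^{-\beta(\Delta_k-|h|-2\eta)}+C\delta .\tag{5}
$$

**Corollary.** *Let $E(S)$ be the lowest zero-field energy in the sector $S$, and $E_0$ the ground energy. If $2\eta<\Delta$, then*

$$
E(S)-E_0\ge(\Delta-2\eta)\big(|S|-C\delta N\big).\tag{6}
$$

*If $C\delta N<1$, the term $C\delta N$ can be dropped. Also, let $F(x)$ be the fraction of momenta with $\Delta_k<x$. For any $\Delta\ge0$ and $h>2\eta$, the zero-temperature magnetization obeys*

$$
F(h-2\eta)-C\delta\le m\le2F(h+3\eta)+C\delta .\tag{7}
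$$

*Proof.* Let $\beta\to\infty$ in (5). For $|h|<\Delta-2\eta$ the ground energy $E_0(h)$ has slope at most $C\delta N$ in modulus, wherever it is differentiable. The slope is an integer, so it vanishes if $C\delta N<1$. Integrating it and using $E(S)-hS\ge E_0(h)$ gives (6).

For (7), let $\beta\to\infty$ in (4). Levels with $\sigma<0$ have no weight when $h>2\eta$. Levels with $\sigma>0$ have none when $\Delta_k>h+2\eta$. When $\Delta_k<h-2\eta$ they have all the weight, because one of them lies at least $h-\Delta_k$ below every level with $\sigma\le0$. ∎

For example, $\eta=\sqrt{U\Delta}$ reduces the gap by $O(\sqrt{U\Delta})$ and gives $\delta=\exp[-c(\Delta/U)^{1/10}]$. Equations (5) and (7) remain useful when the tunneling amplitude has nodes.

The proof of Theorem 1 rests on the following estimate. We write $X(t)=e^{iH_0t}Xe^{-iH_0t}$.

**Lemma.** *Let $V_1,\dots,V_n$ be elementary, and let $A$ be an operator of definite parity on one block $b_0$. For all real $t_1,\dots,t_n$,*

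$$
\big\|[V_n(t_n),\dots[V_1(t_1),A]\dots]\big\|\le(C_1n^4)^n\,\|A\|.\tag{8}
$$

The sums that arise resemble the graph sums of Mingo and Speicher [10]. For commuting variables each dangling branch of the graph can cost a factor $\sqrt N$. For fermions we shall see that it costs only a constant.

*Proof.* **Graphs.** A field at time $t$ has the form $\sum_{\mu=1}^M\sum_bW^\mu_{xb}\,a_{b\mu}(t)$. Each $W^\mu$ is a contraction, and $a_{b\mu}(t)$ is an odd operator of norm 1 on block $b$. There are $\ell\le4n$ fields in (8). Fix $\mu$ for each of them, at a cost $M^\ell$.

Sort the terms according to which fields carry the same block label and which carry $b_0$. There are at most $(r+1)^\ell/r!$ patterns with $r$ distinct labels other than $b_0$. Each pattern defines a bipartite multigraph, with $n$ interaction vertices, $r+1$ block vertices, and one edge for each field. We call the vertex $b_0$ the root.

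A disconnected pattern contributes zero. Indeed, the first interaction not connected to the root is even and acts on blocks different from those of everything inside its commutator.

For a connected pattern, expand the commutators into $2^n$ products and collect the operators block by block. Up to a sign independent of the summation indices, each product is

$$
X=\sum_{x_1,\dots,x_n}\ {\sum_{b_1,\dots,b_r}}'\ \prod_iv^i_{x_i}\prod_{e=(i,j)}W^e_{x_ib_j}\ A_0\,O^1_{b_1}\cdots O^r_{b_r}.
$$

The prime means that $b_0,\dots,b_r$ are distinct. The operator $A_0$ acts on $b_0$ and has norm at most $\|A\|$. The operator $O^j_b$ acts on $b$, has norm at most 1, and has the parity of the degree of vertex $j$. We claim that

$$
\|X\|\le r^r\,4^{Mr}\,2^\ell\,\|A\|.\tag{9}
$$

**Separating the vertices.** We use the random-partition device of decoupling theory [11]. Colour the blocks other than $b_0$ independently and uniformly with $r$ colours. Then $X$ is $r^r$ times the average of the sum in which $b_j$ is restricted to colour $j$.

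Fix a colouring and set $O^j_b=0$ unless $b$ has colour $j$. Different vertices now act on disjoint modes. We may therefore give each vertex its own copy of all the blocks without changing the norm.

Expand $O^j_b$ in the Hermitian Majorana monomials of its block that have the right parity. There are at most $4^M$ of them, and the coefficients have modulus at most 1. Fix a monomial type at each vertex, at a cost $4^{Mr}$. Absorb the coefficients and the $v^i_x$ into adjacent edge matrices, which remain contractions. Pad these matrices with zeros to a common square size.

Call Hermitian odd operators $\gamma_y$ a *Majorana family* if $\{\gamma_y,\gamma_{y'}\}=2\delta_{yy'}$. Each block vertex other than the root now carries a Majorana family if its degree is odd. If its degree is even, it carries a commuting family of even Hermitian unitaries.

**Cutting the loops.** Choose a spanning tree. For each edge $(i,j)$ outside it, introduce two new Majorana families $\alpha_b,\alpha'_b$. Detach the edge from $j$ and end it on a new leaf carrying $\alpha'_{b'}$, with $b'$ summed. Multiply the operator at $j$ by $\alpha_{b_j}$ and, if $j$ is not the root, by a phase that keeps it Hermitian.

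Let $P$ project onto $i\alpha_b\alpha'_b=1$ for all $b$. Then

$$
P\,i\alpha_b\alpha'_{b'}\,P=\delta_{bb'}P .
$$

Compressing by $P$ recovers the old sum up to a phase, so cutting cannot decrease the norm. Cutting also preserves the relation between parity and degree. It therefore suffices to bound a tree.

**Evaluating the tree.** Split each edge matrix into its real and imaginary parts, at a cost $2^\ell$. By the singular value decomposition, a real square contraction is a convex combination of orthogonal matrices. We may thus take every edge matrix to be orthogonal.

We show by induction from the leaves that each branch, as a function of its parent's index, is a Majorana family up to a constant phase. At a vertex we multiply its own family, if it has one, by the families of its children. These act on disjoint modes.

The number of Majorana families in this product is odd. An interaction vertex has one or three children. A block vertex supplies a Majorana family of its own exactly when it has an even number of children.

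The pointwise product of an odd number of Majorana families on disjoint modes is again a Majorana family, up to a constant phase. An additional commuting even family does not change this. Neither does the orthogonal matrix on the edge to the parent. This completes the induction.

At the root the index is fixed, so each branch contributes a single operator of norm 1. This proves (9).

Finally, $r\le\ell\le4n$ and $r^r/r!\le e^r$. The norm in (8) is therefore at most

$$
2^n(4n+1)^{4n+1}\big(2eM4^M\big)^{4n}\|A\|\le(C_1n^4)^n\|A\| .\qquad∎
$$

*Proof of Theorem 1.* Put

$$
p=\lfloor c(\eta/U)^{1/5}\rfloor,\qquad\tau=4\pi p^2/\eta .
$$

If $p=0$, then $\delta>1/e$ and the claim is trivial for large $C$. Otherwise

$$
U\tau p^3\le4\pi c^5,\qquad4^{-p}\le4\delta.\tag{10}
$$

**Switching.** We use adiabatic switching [12] with a smooth profile, as in [13]. Let $\kappa$ be the $p$-fold convolution of the uniform probability density on $[0,\tau/p]$, and let $g(t)=\int_t^\infty\kappa$. Then $g=1$ for $t\le0$ and $g=0$ for $t\ge\tau$. Differentiating one convolution factor at a time gives $|g^{(j)}|\le(2p/\tau)^j$ for $j\le p$.

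For $0\le s\le\tau$, let $\Omega^s$ be the final value of the solution of

$$
\partial_t\Omega_t=i\,\Omega_t\,g(t-s)V(t),\qquad\Omega_{t=0}=1 .
$$

Write $\Omega=\Omega^0$. It commutes with $Q$, because every $V(t)$ does. For $t\le s$ the solution is $e^{iHt}e^{-iH_0t}$. Splitting the evolution at $t=s$ therefore gives

$$
\Omega^s=e^{iHs}\,\Omega\,e^{-iH_0s}.
$$

Choose the joint eigenstates of each block to have definite parity. For two states of one block, let $A=|\gamma\rangle\langle\alpha|$, $E=E_\alpha-E_\gamma$ and $\tilde A=\Omega A\Omega^\dagger$. Then

$$
\Phi(s):=e^{iEs}e^{iHs}\tilde Ae^{-iHs}=\Omega^sA\,\Omega^{s\dagger}.
$$

Expand the right side in its Dyson series. The term of order $n$ is

$$
i^n\int_{2\tau>t_1>\dots>t_n>0}\ \prod_jg(t_j-s)\ [V(t_n),\dots[V(t_1),A]\dots]\,d^nt .
$$

By the Lemma its norm is at most $(2eC_1U\tau n^3)^n$. By (10) this is at most $4^{-n}$ for $n\le p$, once $c$ is small. The exact remainder after order $p-1$ is the integral of order $p$ with a unitary conjugation inserted, so its norm is at most $4^{-p}$.

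Consider the $p$-th finite difference

$$
D_s=\sum_{j=0}^p(-1)^j\binom pj\Phi(js),\qquad0\le s\le\pi/\eta .
$$

The remainder contributes at most $2^p4^{-p}$. For $n<p$, the $p$-th derivative in $s$ of $\prod_jg(t_j-s)$ is at most $(2p^2/\tau)^p$ in modulus. The other terms therefore contribute at most $(2sp^2/\tau)^p\sum_{n\ge1}4^{-n}\le2^{-p}$. Hence

$$
\|D_s\|\le2\cdot2^{-p}.\tag{11}
$$

**Detailed balance.** Let $|i\rangle$ be eigenstates of $H$, with energies $\mathcal E_i$ and Gibbs weights $w_i$. The dressed populations $\rho_\alpha=\langle\Omega|\alpha\rangle\langle\alpha|\Omega^\dagger\rangle$ satisfy

$$
\rho_\alpha=\sum_{ij}w_i|\tilde A_{ji}|^2,\qquad\rho_\gamma=\sum_{ij}w_j|\tilde A_{ji}|^2 .
$$

With $\nu=\mathcal E_j-\mathcal E_i+E$, we have $(D_s)_{ji}=(1-e^{i\nu s})^p\tilde A_{ji}$. If $|\nu|>\eta$, then $|1-e^{i\nu s}|\ge1$ on at least half of $[0,\pi/\eta]$. Averaging over $s$ and using (11), we see that such pairs contribute at most $\varepsilon=32\delta$ to either sum.

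For the other pairs, $w_i=w_je^{-\beta(E-\nu)}$ with $|\nu|\le\eta$. Choose $\gamma$ to be the most populated state of the block, so that $\rho_\gamma\ge2^{-M}$. We may assume $\varepsilon\le2^{-M-1}$, since otherwise (4) is trivial. The ratio of the two restricted sums is then $e^{-\beta(E+\theta_\alpha)}$ for some $|\theta_\alpha|\le\eta$, and

$$
\big|\rho_\alpha/\rho_\gamma-e^{-\beta(E_\alpha-E_\gamma+\theta_\alpha)}\big|\le2^{M+1}\varepsilon .
$$

Set $\theta_\gamma=0$ and normalize. The $\rho_\alpha$ differ from the shifted Boltzmann probabilities by a total of at most $4^{M+1}\varepsilon$. Finally,

$$
\langle Q\rangle=\langle\Omega Q\Omega^\dagger\rangle=\sum_{b,\alpha}q_{b\alpha}\rho_{b\alpha},
$$

which proves (4). ∎

A second calculation shows that the gap is also visible to spectroscopic probes.

**Theorem 2.** *In the bilayer let $h=0$ and $3\eta<\Delta$, and let $\Psi$ be a ground state with definite $S$. Let $O_x$, $x=1,\dots,N$, be a field or a product of two fields that changes $S$ by $\sigma\neq0$. Let $\mu$ be the spectral measure of $H-E_0$ in $O_x\Psi$, averaged over $x$. Then*

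$$
\mu\big([0,\,|\sigma|(\Delta-3\eta)]\big)\le C(\Delta/\eta)^2\,\delta^{1/4}.\tag{12}
$$

An electron operator gives the tunneling density of states, with threshold near $\Delta$. A local spin flip gives the momentum-integrated spin spectrum, with threshold near $2\Delta$.

*Proof.* We show that weight inside the gap would allow a trial state violating (6). Keep $p,\tau,\kappa$ as above, with $p\ge1$ and $c\le1$, so that $U\le\eta$. Put

$$
H'=H-(\Delta-2\eta)\,\mathrm{sgn}(\sigma)\,S,\qquad G=|\sigma|(\Delta-2\eta).
$$

Let $E'$ be the eigenvalue of $H'$ on $\Psi$. By (6), $\Psi$ has $|S|\le C\delta N$, and

$$
H'-E'\ge-C\delta N\Delta.\tag{13}
$$

Attach to each $x$ an empty auxiliary block that does not appear in $H$. Let $d_x^\dagger$ fill one of its modes if $O_x$ is odd, and two if $O_x$ is even. Then $K=\sum_xd^\dagger_xO_x$ is elementary. If $n_x$ is the occupation of the first of these modes, then $d_x^\dagger O_x=[n_x,K]$, so the Lemma applies to commutators with $O_x$.

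Let $O_x^{(n)}(t)$ be the term of order $n$ in the Dyson series of $e^{iHt}O_xe^{-iHt}$. For $0\le t\le\tau$, $n\le p+1$ and small $c$,

$$
\|O_x^{(n)}(t)\|\le\frac{(U\tau)^n}{n!}\big[C_1(n+1)^4\big]^{n+1}\le C4^{-n}.
$$

The remainder after order $p$ obeys the bound for $n=p+1$. Similarly, $\|[V,O_x^{(p)}(t)]\|\le CU4^{-p}$.

Fix $0\le\omega\le G-\eta$, and define

$$
f(t)=\kappa(t)e^{-i\omega t},\qquad B_x=\int f(t)\sum_{n\le p}O_x^{(n)}(t)\,dt .
$$

We have $\partial_tO^{(n)}=i[H_0,O^{(n)}]+i[V,O^{(n-1)}]$. Integration by parts gives

$$
[H,B_x]=i\int f'\sum_{n\le p}O_x^{(n)}\,dt+\int f\,[V,O_x^{(p)}]\,dt,\tag{14}
$$

where $f'$ has total variation at most $2p/\tau+\omega\le3\Delta$. Thus $B_x$ and $[H',B_x]$ differ from their untruncated versions by at most $C\delta$ and $C\Delta\delta$ respectively.

Take the trial state $e^{-izY}\Psi$, with $z>0$ and $Y=\sum_x(d_x^\dagger B_x+\text{h.c.})$. By Taylor's theorem, its expectation of $H'-E'$ is at most

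$$
z^2\sum_x\langle B_x\Psi,(H'-E')B_x\Psi\rangle+\frac{z^3}6\big\|[Y,[Y,[Y,H']]]\big\| .\tag{15}
$$

To bound the last term, use (14) for $[Y,H']$. Expand the two outer commutators by the Jacobi identity, which costs a factor 2 for each $V$. Write the innermost $K$ as $\sum_x[n_x,K]$, and likewise for $K^\dagger$. The Lemma and (10) then bound the triple commutator by

$$
CN\Delta\sum_{n\le3p}\frac{(6U\tau)^n}{n!}\big[C_1(n+4)^4\big]^{n+4}\le CN\Delta ,
$$

again for small $c$.

Let $\hat\kappa(u)=\int\kappa(t)e^{iut}dt$ and $w(\omega)=\int|\hat\kappa(\nu-\omega)|^2d\mu(\nu)$. The first sum in (15), divided by $N$, is within $C\Delta\delta$ of

$$
\int|\hat\kappa(\nu-\omega)|^2(\nu-G)\,d\mu(\nu)\le-\frac\eta2\,w(\omega)+C\eta\delta .
$$

For this inequality we used $\nu-G\le-\eta/2$ when $\nu\le\omega+\eta/2$. For larger $\nu$ we used $|\hat\kappa(u)|\le(2p/u\tau)^p\le(\eta/2\pi u)^p$.

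Comparing (15) with (13) at $z=\delta^{1/3}$ gives $w(\omega)\le C(\Delta/\eta)\delta^{1/3}$. Since $\kappa$ is supported on an interval of length $\tau$, we have $|\hat\kappa(u)|^2\ge1/2$ for $|u|\le1/\tau$. At most $C\Delta\tau$ such windows cover $[0,G-\eta]$, so

$$
\mu([0,G-\eta])\le Cp^2(\Delta/\eta)^2\delta^{1/3}.
$$

Finally $p\le\ln(1/\delta)$ and $G-\eta\ge|\sigma|(\Delta-3\eta)$, which gives (12). ∎

These results have definite limits. We have not proved a strict gap in infinite volume: (6) gives one only for $N<1/(C\delta)$, and in larger samples it allows a residual spin density $C\delta$. For the same reason, (5) controls $m/h$ at fields that may be very small, but not the derivative at $h=0$.

Our constants are too poor to apply numerically to cuprates, whose in-plane interactions are strong. Some smallness condition is unavoidable in this class, since a perturbation of strength comparable to $\lambda_J$ and $\lambda_S$ can cancel the interlayer terms. We assume the momentum-diagonal form of those terms, and we do not decide whether the gapless pairs order. The bounds hold whether they do or not.

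One further consequence concerns Mott insulators. In the Hatsugai–Kohmoto model, take $M=2$ and let $Q$ be the particle number. Suppose that at every momentum the empty and doubly occupied states lie at least $\Delta$ above the singly occupied ones. For any number-conserving $V$ of strength at most $U$, including Hubbard interactions and disorder, Theorem 1 gives the density bound

$$
|n-1|\le Ce^{-\beta(\Delta-2\eta)}+C\delta .
$$

The Mott plateau therefore survives with the same accuracy as the spin gap.
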